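\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\Ex{\mathbb E}
\newcommand\pp{\mathsf p}
\newcommand\qq{\mathsf q}
\newcommand\mm{\mathsf m}
\newcommand\dd{\mathsf d}
\newcommand\ww{\mathsf w}
\newcommand\hor{\mathfrak h}
\newcommand\ep{\varepsilon}
\newcommand\HT{\operatorname{\sf HT}}
\newcommand\BS{\operatorname{\sf BS}}
\newcommand\GM{\mathsf{\Gamma M}}
\newcommand\uno{\mathbf 1}
\newcommand\Min{\mathcal X}
\newcommand\MM{\mathcal M}
\newcommand\NN{\mathcal N}
\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
 {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
 {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
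\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}
\theoremstyle{mydef}
\newtheorem{dfn}[equation]{Definition.}
\newtheorem{exa}[equation]{Example.}
\newtheorem{rmk}[equation]{Remark.}
\newcommand\step[1]{\smallskip\noindent\emph{#1.}\ }

\begin{document}
\title[Positive harmonic functions on strip complexes]
{Positive harmonic functions\\ on strip complexes and warped products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal positive harmonic functions on strip complexes and on warped products of manifolds. If the fibre is complete with Ricci curvature bounded below, then, whatever the base, each of them is a product of minimal eigenfunctions or a Poisson kernel at a boundary point that the base process reaches in finite time. If the base is a tree, we obtain a complete list for an arbitrary fibre. This rests on a classification of positive eternal solutions of the heat equation on weighted trees. With no assumption on either factor, the classification is in terms of ergodic measures for the time shift. Our key example is the Cayley complex of a non-amenable Baumslag--Solitar group. Over each end of its Bass--Serre tree lies either one minimal harmonic function or a whole line of them, and an explicit series decides which.
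\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}

\subsection*{A. The Baumslag--Solitar complexes $\HT(\pp,\mm,\qq)$}
Let $\qq>1$, and cut the hyperbolic upper half plane into strips along the horizontal lines of heights $\qq^k$, $k\in\Z$. Glue copies of these strips in the pattern of a tree, so that $\pp$ strips lie above and $\mm$ strips lie below each line. We call the result $\HT(\pp,\mm,\qq)$. For $\mm=1$ it is treebolic space. For $\qq=\pp/\mm$ it is the Cayley complex of the group
$$\BS(\mm,\pp)=\langle a,b\mid ab^{\mm}=b^{\pp}a\rangle,$$
which is non-amenable when $\mm\ge2$.

{\sc Bendikov, Saloff-Coste, Salvatori and Woess}~\cite{BSSW1} constructed Brownian motion on such spaces. The question from which they started was to describe the cone of positive harmonic functions. In \cite{BSSW2} they proved that on treebolic space every such function is the sum of a function on the tree and a function on the hyperbolic plane. The same pattern had been found on Diestel--Leader graphs by {\sc Woess}~\cite{Wo} and on Sol by {\sc Brofferio, Salvatori and Woess}~\cite{BSW}. The case $\mm\ge2$ is proposed in \cite{BSSW2} for further study. Poisson boundaries of random walks on the corresponding groups were identified by {\sc Cuno and Sava-Huss}~\cite{CS}.

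For $\mm\ge2$ the decomposition into a sum fails. Theorem \ref{thm-HT} gives the answer for all values of the parameters.

\subsection*{B. General strip complexes}
Our main purpose is to answer the same question for all strip complexes. As far as harmonic functions are concerned, a strip complex is a direct product $X\times M$ of a weighted metric graph and a manifold. Likewise, a warped product of manifolds is a direct product. However, $X$ is in general neither complete nor stochastically complete, and it satisfies no uniform Harnack inequality. We therefore need a theory of products that asks nothing of $X$.

Two kinds of functions will appear:
\begin{equation}\label{kinds}
f(s)\,g(x)\qquad\text{and}\qquad\int u_t(s)\,v_t(x)\,dt,\qquad (s,x)\in X\times M.
\end{equation}
Here $f,g$ are minimal eigenfunctions with opposite eigenvalues, and $u,v$ are minimal solutions of the two heat equations. We prove that \emph{every minimal harmonic function is of one of these kinds, and we determine which of the functions \eqref{kinds} are minimal,} in each of the following situations.
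\begin{itemize}
\item $X$ is any weighted graph or manifold, and $M$ is complete with Ricci curvature bounded below (Theorem \ref{thm-UH}).
\item $X$ is any weighted tree, and $M$ is any manifold (Theorem \ref{thm-treeprod}).
\end{itemize}
Both rest on a description in terms of ergodic measures which holds for all $X$ and $M$ (Theorem \ref{thm-gen}).

Several lines of earlier work are close to ours. First, when \emph{both} factors are well behaved, only products $fg$ occur. This goes back to {\sc Molchanov}~\cite{Mo}. See {\sc Freire}~\cite{Fr} and {\sc Taylor}~\cite{Ta} for manifolds, and {\sc Picardello and Woess}~\cite{PW} for Markov chains. Freire assumes that both factors are complete with Ricci curvature bounded below. Recently {\sc Jia}~\cite{Ji} removed the curvature assumption for bounded functions, when one factor is parabolic and the other is stochastically complete.

Second, {\sc Murata}~\cite{Mu1}, \cite{Mu2}, \cite{Mu3} determined the Martin boundaries of many skew products by means of parabolic equations, and time integrals as in \eqref{kinds} occur in his work. His theorems assume properties of the factors such as semismallness or Widder type uniqueness. {\sc Ancona}~\cite{An} studied cylinders $\R\times\Sigma$ over arbitrary relatively compact domains. In our key example, the ends that carry the two kinds of functions form two dense sets, so the base cannot be split into parts with one behaviour each.

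Third, {\sc R\"osler}~\cite{Ro} determined when a one-dimensional diffusion has a trivial tail. {\sc Burdzy and Salisbury}~\cite{BS} studied the time shift on the parabolic Martin boundary and the decomposition of a minimal harmonic function into shifts of one parabolic function. {\sc Pinchover}~\cite{Pi} asks which minimal elliptic solutions remain minimal for the heat equation. Theorem \ref{thm-tree} settles this for eternal solutions on all weighted trees, with a variance criterion modelled on R\"osler's.

All our results concern the minimal boundary, which determines the cone. We do not describe non-minimal Martin points, nor do we treat finitely supported random walks on $\BS(\mm,\pp)$.

Section \ref{example} states the result for $\HT(\pp,\mm,\qq)$. Section \ref{strip} contains the reduction to products and the analytic background. Sections \ref{heat} and \ref{harm} treat the heat equation and harmonic functions on products. Section \ref{trees}, on trees, is the technical core. Section \ref{series} returns to the example.

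\section{More on $\HT(\pp,\mm,\qq)$}\label{example}

\subsection*{A. Construction}
Fix integers $\pp\ge2$, $\mm\ge1$ and a real number $\qq>1$. Let $\T$ be the oriented tree in which each vertex has $\pp$ successors and $\mm$ predecessors. Choose a root $o$. The height $\hor$ vanishes at $o$ and increases by $1$ from a vertex to each successor. An edge $e$ between the heights $k-1$ and $k=k(e)$ is identified with $[\qq^{k-1},\qq^k]$, with coordinate $s$. Then $\HT=\T\times\R$, with the metric $s^{-2}(ds^2+dx^2)$ on each strip. As in \cite{BSSW1}, for $\alpha\in\R$ and $\beta>0$ we use the form
$$
\mathcal E_{\alpha,\beta}(f,f)=\sum_e\beta^{k(e)}\int_e\int_\R\bigl(|\partial_sf|^2+|\partial_xf|^2\bigr)\,s^\alpha\,dx\,ds .
$$
Harmonic functions are the weak solutions of the associated Laplace equation. By \cite[Theorem 5.9]{BSSW1}, they are smooth on each closed strip and satisfy Kirchhoff's condition along the bifurcation lines. A positive harmonic function is \emph{minimal} if every positive harmonic function below it is a multiple of it. Every positive harmonic function is, in a unique way, an integral of normalized minimal ones.

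\subsection*{B. The minimal harmonic functions}
Set $\gamma=\beta\qq^{\alpha-1}$ and $\dd=\pp+\mm-1$. Let $\ww$ be the unique solution in $(0,1/\dd]$ of
\begin{equation}\label{def-w}
\ww^{-1/2}+\dd\,\ww^{1/2}=\pp\,\gamma^{1/2}+\mm\,\gamma^{-1/2}.
\end{equation}
We have $\ww=1/\dd$ only when $\mm=1$ and $\pp\gamma=1$. This is treebolic space without drift, and we call it the \emph{critical case}. In all other cases there is a unique $\rho>1$ with
\begin{equation}\label{def-rho}
\pp\rho+\mm/\rho=1/\ww+\dd\ww,
\end{equation}
and we set, for $k\in\Z$,
$$
\Lambda(k)=\begin{cases}\min\{\rho,\qq^2\}^k,&\text{if }\rho\ne\qq^2,\\ (1+|k|)\,\qq^{2k},&\text{if }\rho=\qq^2.\end{cases}
$$

For an end $\xi$ of $\T$, let $o=\xi_0,\xi_1,\dots$ be the vertices of the ray to $\xi$. Let $K_0(\cdot,\xi)$ be the Martin kernel of the diffusion on $\T$, viewed as a function on $\HT$. For certain ends there is also a solution $k^\xi_t(s)$ of the heat equation on $\T$ which is emitted from $\xi$ at time $0$. It is given by \eqref{def-k} below. For these ends and $y\in\R$, set
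$$
\mathcal P_{\xi,y}(s,x)=\int_0^\infty k^\xi_t(s)\,\frac{e^{-(x-y)^2/4t}}{\sqrt{4\pi t}}\,dt .
$$
On a half line in place of $\T$, this formula gives the classical Poisson kernel.

\begin{thm}\label{thm-HT}
Outside the critical case, the minimal harmonic functions on $\HT(\pp,\mm,\qq)$ are the positive multiples of the following functions, no two of which are proportional:
\begin{enumerate}
\item[(a)] $K_0(\cdot,\xi)$, where $\sum_n\Lambda\bigl(\hor(\xi_n)\bigr)=\infty$;
\item[(b)] $\mathcal P_{\xi,y}$, where $\sum_n\Lambda\bigl(\hor(\xi_n)\bigr)<\infty$ and $y\in\R$.
\end{enumerate}
In the critical case, the list consists of all $K_0(\cdot,\xi)$ and all $\mathcal P_{\varpi,y}$, where $\varpi$ is the end with $\hor(\varpi_n)=-n$.
\end{thm}

The proof is in Section \ref{series}.

\begin{exa}
For standard Brownian motion on the complex of $\BS(\mm,\pp)$, $\mm<\pp$, we have $\alpha=0$, $\beta=1$ and $\ww^{-1/2}=\sqrt{\pp\mm}+\sqrt{(\pp-1)(\mm-1)}$.

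For $\BS(2,3)$ we get $\rho\approx4.93>\qq^2$. The test is then $\sum_n(9/4)^{\hor(\xi_n)}<\infty$, which says that the squared horizontal scales along the ray are summable. For $\BS(2,5)$ we get $\rho\approx5.30<\qq^2$. Here rare excursions far from the ray decide the test.
\end{exa}

\section{Strip complexes as products}\label{strip}

\subsection*{A. Removing the conformal factor}
A strip complex $\GM=\Gamma^1\times M$ is built from a connected, locally finite metric graph $\Gamma^1$, a connected Riemannian manifold $M$ of dimension $n\ge1$, and two functions $\phi,\psi$ on $\Gamma^1$ which are smooth and positive on each closed edge \cite[\S3]{BSSW1}. Its Dirichlet form is
$$
\int_{\Gamma^1}\int_M\bigl(|\partial_sf|^2+|\nabla_Mf|^2\bigr)\,\omega(s)\,dx\,ds,\qquad\omega=\phi^{(n-1)/2}\psi .
$$
Harmonic functions depend only on this expression. So we may replace $(\phi,\psi)$ by $(1,\omega)$, which is a time change. Then $\GM$ becomes the direct product of $M$ with the weighted metric graph $X=(\Gamma^1,\omega\,ds)$.

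In the same way, a warped product of manifolds with metric $g_B+\sigma^2g_M$ has the harmonic functions of $X\times M$, where $X$ is $B$ with the metric $\sigma^{-2}g_B$ and the measure $\sigma^{n-2}\,d\mathrm{vol}_B$.

From now on, $X$ is a connected weighted metric graph or weighted manifold, and $M$ is a connected manifold, which may also carry a smooth weight. The letter $Z$ stands for any of $X$, $M$ and $X\times M$. Each has a base point $o$.

\subsection*{B. The heat semigroup}
Let $P_t=e^{tL}$ be the minimal heat semigroup of $Z$, obtained by closing the form on compactly supported functions. We call a continuous local weak solution $u_t(z)$ of $\partial_tu=Lu$ \emph{caloric}. We use the following standard facts, none of which needs completeness. For manifolds see {\sc Grigor'yan}~\cite{Gr2} and {\sc Sturm}~\cite{St}; for strip complexes see \cite[Theorems 4.1 and 4.2]{BSSW1} and \cite{St}.

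\begin{enumerate}
\item[(H1)] $P_t$ has a continuous, strictly positive kernel $p_t(z,z')$. It is caloric in $(t,z)$ and tends to $0$ as $t\to0$, locally uniformly off the diagonal. For $f\in\mathcal C_c(Z)$, $P_tf\to f$ locally uniformly. The kernel of $X\times M$ is $p^X_t\otimes p^M_t$.
\item[(H2)] Let $u\ge0$ be caloric on $I\times\Omega$, with $\Omega$ connected, and let $(t_0,z_0)\in I\times\Omega$. On each compact subset of $\{t<t_0\}$, the supremum and a H\"older norm of $u$ are at most $Cu_{t_0}(z_0)$, with $C$ independent of $u$. Locally uniform limits of caloric functions are caloric.
\item[(H3)] If $u\ge0$ is caloric on $I\times Z$, then $P_ru_t\le u_{t+r}$.
\item[(H4)] A caloric function on $(0,\infty)\times\Omega$ that tends to $0$ locally uniformly as $t\to0$ remains caloric when extended by $0$ to $t\le0$.
\end{enumerate}

\begin{dfn}
Let $I=(0,\infty)$ or $I=\R$. An \emph{exit law} on $I$ is a finite, non-zero function $u\ge0$ on $I\times Z$ with $u_{t+r}=P_ru_t$ for all $t\in I$, $r>0$. It is \emph{eternal} if $I=\R$. It is \emph{minimal} if all exit laws below it are multiples of it. A \emph{boundary kernel} is an exit law on $(0,\infty)$ which tends to $0$ locally uniformly as $t\to0$.
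\end{dfn}

Exit laws are strictly positive and caloric, by (H1) and (H2). We always extend boundary kernels by $0$ to $t\le0$. Iterating (H2) shows that every exit law satisfies
\begin{equation}\label{lower}
u_t(o)\ge c\,e^{-Ct}\quad(t\ge1),\qquad\text{and, if it is eternal,}\quad u_t(o)\le Ce^{C|t|}\quad(t\le0).
\end{equation}

A \emph{$\lambda$-eigenfunction} is a \emph{positive} weak solution of $Lf=\lambda f$. By (H3), $e^{-\lambda t}P_tf$ decreases in $t$. We call $f$ \emph{conservative} if $e^{-\lambda t}P_tf=f$ for all $t$, and \emph{explosive} if $e^{-\lambda t}P_tf\to0$. In general the limit is zero or a conservative eigenfunction. Hence every minimal eigenfunction is either conservative or explosive.

\section{The heat equation on products}\label{heat}

\subsection*{A. Minimal exit laws}
We use the following theorem of {\sc Dynkin}~\cite{Dy}. Let $\Pi_n$, $n\ge1$, be Markov kernels on a standard Borel space. Consider the convex set of all sequences $(\nu_n)$ of probability measures with $\nu_n=\nu_{n+1}\Pi_n$. Its extreme points form a measurable set, and each of its elements is the barycentre of a unique probability measure on that set. If $(\nu_n)$ is extreme and $(z_N)$ is the reverse Markov chain with these marginals and kernels, then for each $n$ and each bounded Borel function $\varphi$,
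\begin{equation}\label{backward}
\Pi_{N-1}\cdots\Pi_n\varphi(z_N)\to\nu_n(\varphi)\quad\text{almost surely as }N\to\infty.
\end{equation}

Put $T=1$ if $I=(0,\infty)$, and $T=0$ if $I=\R$. Let $\Min_I(Z)$ be the set of minimal exit laws on $I$ with $u_T(o)=1$. It carries the $\sigma$-algebra generated by the evaluations.

\begin{pro}\label{pro-rep}
\emph{(a)} Each exit law on $I$ is the integral of a unique finite measure on $\Min_I(Z)$.

\emph{(b)} The map $(u,v)\mapsto u_t(s)v_t(x)$ is an isomorphism of $\Min_I(X)\times\Min_I(M)$ onto $\Min_I(X\times M)$.
\end{pro}

\begin{proof}
(a) Choose $T>t_1>t_2>\dots$ decreasing to $\inf I$, and set
$$
\Pi_n(z,dz')=\frac{p_{T-t_n}(o,z')\,p_{t_n-t_{n+1}}(z',z)}{p_{T-t_{n+1}}(o,z)}\,dz'.
$$
Allow exit laws to take the value $+\infty$ for the moment. The formulas
$$
\nu_n(dz)=p_{T-t_n}(o,z)\,u_{t_n}(z)\,dz,\qquad
u_t(z)=\int\frac{p_{t-t_N}(z,z')}{p_{T-t_N}(o,z')}\,\nu_N(dz')\quad(t_N<t)
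$$
define mutually inverse affine maps between exit laws with $u_T(o)=1$ and sequences as in Dynkin's theorem. By (H2), $u$ is finite as soon as $u_j(o)<\infty$ for all integers $j\ge1$. So almost all extreme components of a finite $u$ are finite. A finite $u$ is extreme if and only if it is minimal.

(b) On $X\times M$ we have $\Pi_n=\Pi^X_n\otimes\Pi_n^M$. If $(\nu_n)$ is extreme, \eqref{backward} gives $\nu_n(A\times B)=\nu_n(A\times M)\,\nu_n(X\times B)$. Thus the exit law is the product $u\otimes v$ of those given by the marginals. Both are minimal, because a decomposition of either one decomposes the product.

Conversely, let $u,v$ be minimal, and write $u\otimes v=\int u'\otimes v'\,d\nu$ by (a). Taking marginals gives $u=\int u'\,d\nu$ and $v=\int v'\,d\nu$. By uniqueness, $\nu$ is the point mass at $(u,v)$.
\end{proof}

By uniqueness, an inequality between exit laws implies the same inequality between their representing measures.

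\begin{lem}\label{lem-alt}
A minimal exit law $u$ on $(0,\infty)$ is either a multiple of a heat kernel $p_t(\cdot,z)$ or a boundary kernel.
\end{lem}

\begin{proof}
Normalize $u$. Choose a trajectory $(z_N)$ for which \eqref{backward} holds for all $n$ and all $\varphi\in\mathcal C_c(Z)$. Put
$$K^N_t=p_{t-t_N}(\cdot,z_N)/p_{1-t_N}(o,z_N),$$
extended by $0$ to $t\le t_N$. Then $K^N_{t_n}\to u_{t_n}$ vaguely for each $n$. If $(z_N)$ has a limit point $z$, it follows that $u$ is a multiple of $p_t(\cdot,z)$.

Otherwise, by (H1), (H4) and (H2), a subsequence of $(K^N)$ converges locally uniformly to a caloric function $K$ on $(-\infty,1)\times Z$. It vanishes for $t\le0$, and $K_{t_n}=u_{t_n}$. By (H3), $K-u\ge0$ on $(0,1)$. This difference vanishes at time $t_1$, and hence on $(0,t_1)$ by (H2). So $u$ is a boundary kernel.
\end{proof}

\subsection*{B. Explosive eigenfunctions}

\begin{lem}\label{lem-expl}
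The formula $f=\int_0^\infty e^{-\lambda t}k_t\,dt$ is a bijection from the boundary kernels for which the integral converges at one point onto the explosive $\lambda$-eigenfunctions. Moreover, $f$ is minimal if and only if $k$ is minimal.
\end{lem}

\begin{proof}
Write $S_t=e^{-\lambda t}P_t$. Given $k$, the function $e^{\lambda t}f=\int_\R e^{-\lambda a}k_{t+a}\,da$ is finite and caloric, by (H4) and (H2). Also $S_rf=\int_r^\infty e^{-\lambda t}k_t\,dt$. So $f$ is an explosive eigenfunction, and it determines $k$.

Conversely, let $f$ be explosive. Put $D_t=f-S_tf$ for $t>0$ and $D_t=0$ for $t\le0$. For a cut-off function $\varphi$ we have $S_t(\varphi f)\le S_tf\le f$. Hence $e^{\lambda t}D_t$ is caloric on $\R\times Z$, by (H1) and (H4). The caloric functions
$$k^\ep_t=e^{\lambda t}(D_{t+\ep}-D_t)/\ep\ge0$$
satisfy $\int_\R e^{-\lambda t}k^\ep_t\,dt=f$. By (H2), along some sequence $\ep\to0$ they converge to a caloric function $k$ with $\int_a^be^{-\lambda t}k_t\,dt=D_b-D_a$. In particular $k_t=0$ for $t\le0$.

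It remains to check that $k$ is an exit law on $(0,\infty)$. We have $P_rk_t\le k_{t+r}$. The two sides have the same integral $S_rf$ against $e^{-\lambda(t+r)}dt$ on $(0,\infty)$. So for almost every $t>0$, the non-negative caloric function $r\mapsto k_{t+r}-P_rk_t$ vanishes at $(r,o)$ for all integers $r\ge1$. By (H2) it vanishes identically. The semigroup property extends this to all $t>0$.

The bijection is additive, and on either side the summands of an element belong to the same class. So it preserves minimality.
\end{proof}

\section{Harmonic functions on products}\label{harm}

\subsection*{A. Arbitrary factors}
Write $\Min(Z)=\Min_\R(Z)$. Time shifts act on it by $(\theta_au)_t=u_{t+a}/u_a(o)$, and they act diagonally on $\Min(X)\times\Min(M)$. Set $c_a(u,v)=u_a(o)v_a(o)$, so that $c_{a+b}=c_a\cdot(c_b\circ\theta_a)$.

A finite measure $\nu$ on $\Min(X)\times\Min(M)$ is \emph{conformal} if $(\theta_a)_*(c_a\nu)=\nu$ for all $a\in\R$. It is \emph{ergodic} if every set which is invariant modulo $\nu$ under each $\theta_a$ is null or conull.

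\begin{thm}\label{thm-gen}
For arbitrary $X$ and $M$, the minimal harmonic functions on $X\times M$ are exactly the following.
\begin{enumerate}
\item[(a)] The explosive ones are the convergent integrals $\int_0^\infty u_t(s)v_t(x)\,dt$, where $u,v$ are minimal exit laws on $(0,\infty)$ and at least one is a boundary kernel. The function determines $u$ and $v$ up to constant factors.
\item[(b)] The conservative ones are the integrals $\int u_0(s)v_0(x)\,d\nu(u,v)$, where $\nu\ne0$ is conformal and ergodic. The function determines $\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Apply Lemmas \ref{lem-expl} and \ref{lem-alt} to $X\times M$, with $\lambda=0$, and use Proposition \ref{pro-rep}(b).

(b) A conservative harmonic function is an eternal exit law that does not depend on time. Let the eternal exit law $h$ be represented by $\nu$. Then
$$
h_{t+a}=\int(\theta_au)_t\otimes(\theta_av)_t\;c_a(u,v)\,d\nu .
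$$
By uniqueness, $h$ is independent of time if and only if $\nu$ is conformal.

The restriction of such a $\nu$ to an invariant set is conformal, so minimality implies ergodicity. Conversely, let $0<h'\le h$ be harmonic. By (H3), applied to $h'$ and $h-h'$, the function $h'$ is conservative. Its measure is conformal and at most $\nu$. The density of that measure with respect to $\nu$ is therefore invariant, and it is constant if $\nu$ is ergodic.
\end{proof}

\subsection*{B. Tame factors}

\begin{dfn}
An eternal exit law $u$ is \emph{stationary} if $u_t=e^{\lambda t}f$ for some $\lambda$. It is a \emph{wave} if $\int_\R e^{-t}u_t(o)\,dt<\infty$. It is \emph{moderate} if $u_t(o)\le Ce^{C|t|}$ for some $C$ and all $t$. A space is \emph{tame} if each moderate minimal eternal exit law is stationary or a wave.
\end{dfn}

Waves are moderate by (H2), and they are never stationary. We shall often use the following observation of {\sc Kor\'anyi and Taylor}~\cite{KT}. Let $u$ be minimal and eternal.
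\begin{equation}\label{KT}
\begin{gathered}
\text{If for each $a\in(0,1]$ one of $u$ and $u_{\cdot+a}$ is bounded by}\\[-2pt]
\text{a multiple of the other, then $u$ is stationary.}
\end{gathered}
\end{equation}
Indeed, both are minimal, so $u_{t+a}=c(a)u_t$, with $c$ continuous and multiplicative.

\begin{thm}\label{thm-tame}
Let $X$ be tame and $M$ arbitrary. The minimal conservative harmonic functions on $X\times M$ are exactly
\begin{enumerate}
\item[(a)] the products $f(s)g(x)$, where $e^{\lambda t}f$ is a minimal eternal exit law and $g$ is a minimal conservative $(-\lambda)$-eigenfunction;
\item[(b)] the convergent integrals $\int_\R u_t(s)v_t(x)\,dt$, where $u$ is a minimal wave and $v$ is a minimal eternal exit law.
\end{enumerate}
The same holds with the roles of $X$ and $M$ exchanged.
\end{thm}

\begin{proof}
Let $h$ be minimal and conservative, with measure $\nu$. Since $\int c_a\,d\nu$ does not depend on $a$, the series $\sum_{a\ge1}a^{-2}u_a(o)v_a(o)$ converges $\nu$-almost everywhere. By \eqref{lower} and (H2), almost every $u$ is moderate. By tameness and ergodicity, either almost every $u$ is stationary or almost every $u$ is a wave.

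In the first case $u$ is fixed by the flow, so it is almost surely equal to a single law $e^{\lambda t}f$. Then $h=f\otimes g$, where $e^{-\lambda t}g=\int v_t\,d\nu$. The eigenfunction $g$ is conservative, and it is minimal because $h$ is.

In the second case, let $\tau(u)$ be the median of the finite measure $e^{-t}u_t(o)\,dt$. Then $\tau(\theta_au)=\tau(u)-a$. The map $(u,v)\mapsto\theta_{\tau(u)}(u,v)$ is invariant, so it is almost surely equal to a single pair $(u^*,v^*)$. Thus $\nu$ is the image of a measure $\sigma$ on $\R$ under the injection $a\mapsto\theta_a(u^*,v^*)$. By the cocycle identity, conformality means that $\sigma(da)/c_a(u^*,v^*)$ is translation invariant. So $h$ is a multiple of $\int u^*_a\otimes v^*_a\,da$.

Conversely, an integral as in (b) that converges at one point converges everywhere, by (H2). It corresponds to a conformal measure on a single orbit, equivalent to Lebesgue measure and hence ergodic. In case (a), the measure of $f\otimes g$ is carried by the pairs whose first entry is proportional to $e^{\lambda t}f$. The same is then true for every positive harmonic $h'\le f\otimes g$. So $h'=f\otimes g'$ with an eigenfunction $g'\le g$, and $g'$ is a multiple of $g$.
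\end{proof}

\begin{rmk}\label{rmk-point}
The proofs of Theorems \ref{thm-gen}(b) and \ref{thm-tame} apply unchanged when the second factor is a single point with the semigroup $e^{-\lambda t}$. This gives the following. If $f$ is a minimal conservative $\lambda$-eigenfunction on a tame space, then either $e^{\lambda t}f$ is a minimal exit law, or $f=\int_\R e^{-\lambda t}u_t\,dt$ for a minimal wave $u$.

On any space, if $e^{\lambda t}f$ is a minimal exit law, then $f$ is a minimal eigenfunction, since all eigenfunctions below $f$ are conservative.
\end{rmk}

\subsection*{C. Fibres with a uniform Harnack inequality}
Consider the following condition on $M$.
\begin{enumerate}
\item[(U)] For each $a>0$ there is $C_a$ such that $v_t(x)\le C_a\,v_{t+a}(x)$ for all $t$, $x$ and all non-negative caloric functions $v$ on $\R\times M$.
\end{enumerate}
It holds if $M$ is complete with Ricci curvature bounded below, by {\sc Li and Yau}~\cite{LY}. It also holds for every metric bi-Lipschitz to such a metric, by {\sc Saloff-Coste}~\cite{SC}.

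\begin{thm}\label{thm-UH}
Let $X$ be arbitrary and let $M$ satisfy \emph{(U)}. The minimal harmonic functions on $X\times M$ are exactly
\begin{enumerate}
\item[(a)] the products $f(s)g(x)$, where $f$ is a minimal conservative $\lambda$-eigenfunction on $X$, $g$ is a minimal $(-\lambda)$-eigenfunction on $M$, and $\lambda\in\R$;
\item[(b)] the convergent integrals $\int_0^\infty k_t(s)\,p^M_t(x,y)\,dt$, where $k$ is a minimal boundary kernel of $X$ and $y\in M$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $k$ is a boundary kernel of $M$, and put $k'_t=k_{t-1}$. Both $k'$ and $C_1k-k'$ are non-negative and caloric, and their sum is an exit law on $(0,\infty)$. So equality holds in (H3) for $k'$ at positive times. Then $k_1=k'_2=P_{3/2}k'_{1/2}=0$, a contradiction. Thus $M$ has no boundary kernel. By Lemma \ref{lem-alt} and Theorem \ref{thm-gen}(a), the explosive minimal functions are those in (b).

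By Lemma \ref{lem-expl}, all eigenfunctions on $M$ are conservative. By (U) and \eqref{KT}, all minimal eternal exit laws on $M$ are stationary. So $M$ is tame, and by Remark \ref{rmk-point} these laws are exactly the $e^{-\lambda t}g$ with $g$ minimal. Now apply Theorem \ref{thm-tame} with the roles exchanged.
\end{proof}

By \eqref{lower}, each kernel $k$ that occurs in (b) has a finite Laplace transform for large $\lambda$. By Lemma \ref{lem-expl}, it therefore comes from a minimal explosive eigenfunction. So the whole list is determined by the minimal eigenfunctions and heat kernels of the factors.

\begin{cor}
Let $M$ satisfy \emph{(U)}.
\begin{enumerate}
\item[(a)] If uniqueness holds for the positive Cauchy problem on $X$, then the minimal harmonic functions on $X\times M$ are exactly the products of minimal eigenfunctions with opposite eigenvalues.
\item[(b)] All bounded harmonic functions on $X\times M$ are constant if and only if this is so on $X$ and on $M$, and $X$ is stochastically complete.
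\end{enumerate}
\end{cor}

\begin{proof}
In (a), $X$ has no boundary kernel. In (b), the property means that $\uno$ is minimal. If $\uno$ is explosive, then its boundary kernel is $-\partial_tP^X_t\uno$, because $P^M_t\uno=\uno$. This does not depend on $x$. So $\uno$ is never of the form \ref{thm-UH}(b), and it is minimal exactly when it is of the form \ref{thm-UH}(a).
\end{proof}

For manifolds with $M$ compact, part (b) is in {\sc Grigor'yan}~\cite[\S13.5]{Gr1}.

\section{Trees}\label{trees}

In this section $X$ is an infinite weighted metric tree, rooted at a vertex $o$. (A finite tree is compact. It satisfies (U), and the proof of Theorem \ref{thm-UH} applies with the roles exchanged.)

\subsection*{A. Passage times}
Let $(B_r)$ be the diffusion on $X$, with life time $\zeta$ and hitting times $\tau_s$. Let $F_{s,s'}$ be the sub-probability law of $\tau_{s'}$ on $\{\tau_{s'}<\zeta\}$ when $B_0=s$, and put $F_\lambda(s,s')=\int e^{-\lambda t}F_{s,s'}(dt)$. These functions are multiplicative along geodesics.

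Let $-\lambda_*\ge0$ be the bottom of the spectrum of $-L$. Then $\lambda$-eigenfunctions exist if and only if $\lambda\ge\lambda_*$. They are determined by their values at the vertices, which satisfy a nearest neighbour equation with positive coefficients. So the theory of {\sc Cartier}~\cite{Ca} applies. The minimal $\lambda$-eigenfunctions are the multiples of
$$
K_\lambda(s,\xi)=F_\lambda(s,\xi_n)/F_\lambda(o,\xi_n)\qquad(n\text{ large}),
$$
where $\xi$ is an end with ray $o=\xi_0,\xi_1,\dots$. Distinct ends give distinct functions when the Green function $\int_0^\infty e^{-\lambda t}p_t\,dt$ is finite. Otherwise they all give the same function.

\begin{lem}\label{lem-ID}
For $s\ne s'$, the measure $F_{s,s'}$ is absolutely continuous, and
$$
F_\lambda(s,s')=F_0(s,s')\exp\Bigl(-\int_0^\infty(1-e^{-\lambda t})\,\pi(t)\,dt\Bigr),\qquad\lambda\ge\lambda_*,
$$
with a non-increasing function $\pi\ge0$.
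\end{lem}

\begin{proof}
We argue as in Krein's theory of strings. Let $y$ be a point between $s$ and $s'$ which is not a vertex. Let $X^y$ be the closure of the component of $X\setminus\{y\}$ that contains $s$. For $\lambda>0$, let $G^y_\lambda$ be its Green function, with reflection at $y$.

On $X^y$, the function $F_\lambda(\cdot,s')$ is proportional to $G^y_\lambda(\cdot,y)$, whose outward derivative at $y$ is $1/\omega(y)$. Integrating the logarithmic derivative gives
$$
-\log F_\lambda(s,s')=\int_s^{s'}\frac{dy}{\omega(y)\,G^y_\lambda(y,y)} .
$$
By the spectral theorem, $\lambda\mapsto G_\lambda^y(y,y)$ is a Stieltjes function. Its reciprocal, and hence the integral, is a complete Bernstein function \cite[Theorem 7.3 and Corollary 7.6]{SSV}. This means that it has a L\'evy--Khintchine representation with a completely monotone L\'evy density $\pi$.

There is no linear term, because
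$$1/G^y_\lambda(y,y)=\min\{\mathcal E(f,f)+\lambda\|f\|_2^2:f(y)=1\}=O(\sqrt\lambda)\qquad(\lambda\to\infty),$$
uniformly in $y$, as one sees with a tent function. Since $F_{s,s'}$ has no atom at $0$, the density $\pi$ has infinite mass. So $F_{s,s'}$ is absolutely continuous \cite[Theorem 27.7]{Sa}. The formula extends to every $\lambda$ for which $F_\lambda$ is finite \cite[Theorem 25.17]{Sa}.
\end{proof}

Fix an end $\xi$. Let $\mu_n=F_{\xi_n,\xi_{n+1}}$, let $\pi_n$ be its L\'evy density, and put $\pi^\xi=\sum_n\pi_n$. This is a non-increasing function with values in $[0,\infty]$. Set
$$
I_j(\xi,\lambda)=\int_0^\infty\min\{t,1\}^j\,e^{-\lambda t}\,\pi^\xi(t)\,dt,\qquad j=1,2.
$$
By Lemma \ref{lem-ID}, with all $F$ evaluated at $(o,\xi_n)$,
\begin{equation}\label{tests}
I_1(\xi,\lambda)<\infty\iff\inf_n\frac{F_{\lambda+1}}{F_\lambda}>0,\qquad
I_2(\xi,\lambda)<\infty\iff\inf_n\frac{F_{\lambda+1}^2}{F_\lambda F_{\lambda+2}}>0 .
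\end{equation}
Since $\pi^\xi$ is monotone, neither condition depends on $\lambda$ as long as $\lambda>0$.

\begin{dfn}
The end $\xi$ is \emph{explosive} if $I_1(\xi,1)<\infty$, and \emph{rigid} if $I_2(\xi,1)<\infty$.
\end{dfn}

Explosive ends are rigid. For a rigid end, put $\chi=0$ if it is explosive and $\chi=1$ if not. We shall construct a function $k^\xi$ such that, for $\lambda\ge\lambda_*$,
\begin{equation}\label{def-k}
\begin{gathered}
\int_\R e^{-\lambda t}k^\xi_t(s)\,dt=K_\lambda(s,\xi)\,\Phi_\xi(\lambda),\qquad\text{where}\\
\Phi_\xi(\lambda)=\exp\Bigl(\int_0^2(e^{-\lambda t}-1+\chi\lambda t)\,\pi^\xi(t)\,dt+\int_2^\infty e^{-\lambda t}\pi^\xi(t)\,dt\Bigr).
\end{gathered}
\end{equation}
Note that $\Phi_\xi(\lambda)$ is finite exactly when $I_2(\xi,\lambda)$ is, and so for all $\lambda>0$.

\begin{pro}\label{pro-expl}
The function $K_\lambda(\cdot,\xi)$ is explosive if and only if $I_1(\xi,\lambda)<\infty$. For each explosive end, \eqref{def-k} defines a minimal boundary kernel. Up to constant factors, these are all the minimal boundary kernels whose Laplace transform is finite for some $\lambda$.
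\end{pro}

\begin{proof}
Let $f=K_\lambda(\cdot,\xi)$, and consider the Doob transform with semigroup $e^{-\lambda t}f^{-1}P_t(f\,\cdot)$. Started at $s$, it hits $\xi_n$ with probability $F_\lambda(s,\xi_n)f(\xi_n)/f(s)=1$ for large $n$. These hitting times increase to its life time $\zeta$. So for $\lambda'\ge\lambda_*$, $\lambda'\neq\lambda$,
$$
f(s)\,\Ex^f_s\,e^{-(\lambda'-\lambda)\zeta}=\lim_nF_{\lambda'}(s,\xi_n)f(\xi_n)
=K_{\lambda'}(s,\xi)\exp\int_0^\infty(e^{-\lambda't}-e^{-\lambda t})\,\pi^\xi(t)\,dt .
$$
The probability that $\zeta>t$ is $e^{-\lambda t}P_tf(s)/f(s)$. Taking $\lambda'=\lambda+1$ proves the first assertion.

If $f$ is explosive, with boundary kernel $k$, then $\zeta$ has density $e^{-\lambda t}k_t(s)/f(s)$. The left hand side is then $\int e^{-\lambda't}k_t(s)\,dt$, so $\Phi_\xi(\lambda)\,k$ satisfies \eqref{def-k}. The remaining assertions follow from Lemma \ref{lem-expl}.
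\end{proof}

\subsection*{B. Eternal solutions}

\begin{thm}\label{thm-tree}
Every weighted metric tree is tame. For each rigid, non-explosive end, \eqref{def-k} defines a minimal wave $k^\xi$. Up to constant factors and time shifts, these are all the minimal waves. The function $e^{\lambda t}K_\lambda(\cdot,\xi)$ is a minimal eternal exit law if and only if $I_2(\xi,\lambda)=\infty$.
\end{thm}

\begin{proof}
Let $u$ be a moderate minimal eternal exit law. Steps 1--5 show that $u$ is stationary or a wave of the stated form. Step 6 proves the rest. Convolutions are taken in the time variable.

\step{Step 1: reduction to a ray}
Let $\mathbb Q_{t,s}$ be the law of the space-time process $(t-r,B_r)_{r\ge0}$, transformed by $u$. Its life time is infinite, because $u$ is an exit law. If $Y\ge0$ is a bounded shift-invariant random variable, then $u_t(s)\,\mathbb Q_{t,s}(Y)$ is zero or an exit law below a multiple of $u$. So $\mathbb Q_{t,s}(Y)$ is a constant. By martingale convergence, $Y$ equals this constant almost surely.

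Suppose that some compact set $A$ is visited at arbitrarily large times with positive probability. Then this has probability one from every starting point. By (H2), $u_t\le Cu_{t+a}$ on $A$ for all $t$, with $C=C(A,a)$. Hence
$$
u_t(s)=\Ex_s\bigl[u_{t-\tau_A}(B_{\tau_A});\tau_A<\zeta\bigr]
\le C\,\Ex_s\bigl[u_{t+a-\tau_A}(B_{\tau_A});\tau_A<\zeta\bigr]\le C\,u_{t+a}(s),
$$
and $u$ is stationary by \eqref{KT}.

Otherwise $B_r$ converges to an end $\xi$, which is not random. The process then hits every point between $s$ and $\xi$. With $U_n(t)=u_t(\xi_n)$, this gives
\begin{equation}\label{ray}
U_n=\mu_n*U_{n+1},\qquad u_\cdot(s)=F_{s,\xi_n}*U_n\quad(n\text{ large}).
\end{equation}
By (H2), each $U_n$ grows at most exponentially in $|t|$.

\step{Step 2: minimality along the ray}
We claim that, for measures $V_n$ on $\R$,
\begin{equation}\label{minray}
V_n=\mu_n*V_{n+1}\ \text{ and }\ V_n\le U_n\,dt\ \text{ for all }n
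\quad\Longrightarrow\quad V_n=c\,U_n\,dt\ \text{ for all }n.
\end{equation}
Convolving $V_{n+1}$ with a density of $\mu_n$, we obtain densities $V_n(t)$ which satisfy both hypotheses at every point. Under $\mathbb Q_{t,\xi_n}$, the sequence $(V_N/U_N)(t-\tau_{\xi_N})$, $N\ge n$, is a bounded martingale. Its upper limit is shift-invariant, and hence equal to a constant $c$ by Step 1. So $V_n(t)/U_n(t)=c$.

\step{Step 3: a Gaussian factor}
Suppose that $\xi$ is not rigid. By monotonicity,
$$\int_0^{1/j}t^2\sum_{n\ge j}\pi_n(t)\,dt=\infty\qquad\text{for every }j\ge1.$$
So there are $N_j>j$ and a finite measure $\eta_j\le(\pi_j+\dots+\pi_{N_j-1})\,dt$ on $(0,1/j)$ with $\int t^2\,d\eta_j=1$. Let $\NN_j$ be the centred compound Poisson law with L\'evy measure $\eta_j$. It has variance $1$, and
$$\int e^{ct}\,d\NN_j=\exp\int(e^{ct}-1-ct)\,d\eta_j\le\exp\bigl(c^2e^{|c|}\bigr),\qquad c\in\R.$$
The middle expression tends to $e^{c^2/2}$. So $\NN_j$ converges to the standard Gaussian law $\NN$.

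Now $\NN_j$ is a convolution factor of $\mu_j*\dots*\mu_{N_j-1}$. Removing it from $U_n=\mu_n*\dots*\mu_{N_j-1}*U_{N_j}$ gives functions $V^j_n\ge0$ with
$$
U_n=\NN_j*V^j_n\quad(n\le j),\qquad V^j_n=\mu_n*V^j_{n+1}\quad(n<j).
$$
By Chebyshev's inequality,
$$\int_{t-1}^{t+1}V^j_n\le\frac43\int_{t-3}^{t+3}U_n\le C_ne^{C|t|}.$$
Pass to a subsequence along which $V^j_n\,dt\to V_n$ vaguely for every $n$. For $\varphi\in\mathcal C_c(\R)$, the functions $t\mapsto\int\varphi(t+r)\,\NN_j(dr)$ converge uniformly. They are $O(e^{-c|t|})$ for every $c$, uniformly in $j$. So no mass is lost in the limit, and $U_n=\NN*V_n$. Fatou's lemma gives $V_n\ge\mu_n*V_{n+1}$. The two sides have the same convolution with $\NN$, so they are equal.

Let $\varphi\in\mathcal C_c(\R)$ be non-negative and non-zero. It is bounded by a multiple of the Gaussian density. By \eqref{minray}, $\varphi*V_n=c(\varphi)\,U_n$ for all $n$, with $c(\varphi)>0$. Apply this to $\varphi$ and its translates. By \eqref{ray}, every time shift of $u$ is proportional to $u$. So $u$ is stationary.

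\step{Step 4: infinitely many long delays}
From now on $\xi$ is rigid, so that $\pi^\xi$ is finite everywhere. Put $J_n=\pi_n\uno_{(2,\infty)}$ and $\exp^*J=\sum_{i\ge0}J^{*i}/i!$. Then
$$\mu_n=\mu_n'*\exp^*J_n,$$
where $\mu'_n$ is a multiple of the infinitely divisible law with L\'evy density $\pi_n\uno_{(0,2]}$. Write $\mu'_{n,N}=\mu'_n*\dots*\mu'_{N-1}$. Since $\mu_n'\le\mu_n$, the functions $\mu'_{n,N}*U_N$ decrease, as $N\to\infty$, to a limit $W_n\le U_n$. By dominated convergence, $W_n=\mu'_n*W_{n+1}$. So either all $W_n$ vanish almost everywhere, or none does.

Suppose that they all vanish. For $n<N$, put
$$J=J_n+\dots+J_{N-1},\qquad H=\sum_{i\ge0}\frac{J^{*i}}{(i+1)!}*\mu'_{n,N}*U_N .$$
Then $H\le U_n$ and $U_n-\mu'_{n,N}*U_N=J*H$. Let $0<a\le1$. Since each $\pi_i$ is non-increasing,
$$J(r+a)\le J(r)+\ep_n\uno_{(1,2]}(r)\quad\text{for all }r\in\R,\qquad\text{where }\ep_n=\sum_{i\ge n}\pi_i(1)\to0 .$$
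Convolve with $H$ and let $N\to\infty$. This gives
$$U_n(\cdot+a)\le U_n+\ep_n\,\uno_{(1,2]}*U_n\quad\text{almost everywhere.}$$
Now convolve with $F_{s,\xi_n}$. By \eqref{ray}, the same inequality holds with $u_\cdot(s)$ in place of $U_n$. Letting $n\to\infty$, we get $u_{t+a}\le u_t$. So $u$ is stationary by \eqref{KT}.

\step{Step 5: finitely many long delays}
Write $\mu_n'=D_n*\widehat\mu_n$, where $D_n$ is a positive multiple of a point mass and $\widehat\mu_n$ is a centred probability measure. Put $\Delta_n=D_0*\dots*D_{n-1}$, and $\Delta_0=\delta_0$. By rigidity, the laws $\widehat\mu_n*\dots*\widehat\mu_{N-1}$ converge to a law $\widehat\mu_{n,\infty}$. Their variances, and their exponential moments of any fixed order, are bounded. Define
$$
\kappa_n=\Delta_n^{-1}*\widehat\mu_{n,\infty}*\exp^*\Bigl(\sum_{i\ge n}J_i\Bigr).
$$
These measures depend only on $\xi$, and $\kappa_n=\mu_n*\kappa_{n+1}$. The Laplace transform of $\kappa_0$ is the expression $\Phi_\xi$ in \eqref{def-k}, with $\chi=1$.

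Suppose now that no $W_n$ vanishes almost everywhere. We have
$$\Delta_n*W_n=\widehat\mu_n*\dots*\widehat\mu_{N-1}*(\Delta_N*W_N),\qquad W_0\le U_0.$$
So the compactness argument of Step 3 applies. It gives a vague limit point $\sigma$ of $(\Delta_N*W_N)\,dt$ such that $(\Delta_n*W_n)\,dt=\widehat\mu_{n,\infty}*\sigma$ for all $n$. In particular $\sigma\ne0$. Moreover,
$$U_n\ge\mu_n*\dots*\mu_{N-1}*W_N=\exp^*(J_n+\dots+J_{N-1})*W_n .$$
Letting $N\to\infty$, we obtain
\begin{equation}\label{dominate}
U_n\,dt\ge\kappa_n*\sigma\quad\text{for all }n.
\end{equation}

Let $A$ be a bounded Borel set with $\sigma(A)>0$. By \eqref{minray}, $\kappa_n*\sigma|_A=c(A)\,U_n\,dt$. Hence $U_0$ has a finite Laplace transform for $\lambda>0$, and $u$ is a wave. Comparing Laplace transforms shows that all these restrictions $\sigma|_A$ are proportional. So $\sigma$ is a multiple of a point mass.

After a time shift and multiplication by a constant, $U_n\,dt=\kappa_n$. By \eqref{ray}, $u$ then satisfies \eqref{def-k} with $\chi=1$. In particular, $K_1(\cdot,\xi)$ is a multiple of $\int_\R e^{-t}u_t\,dt$, which is conservative. So $\xi$ is not explosive, and $u=k^\xi$. This completes the proof that $X$ is tame.

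\step{Step 6: existence of waves, and the stationary case}
Let $\xi$ be rigid and not explosive. Then $f=K_1(\cdot,\xi)$ is conservative. Suppose that $e^tf$ is a minimal exit law. Its process hits all $\xi_n$ with $n$ large, so \eqref{minray} holds for it. Also \eqref{dominate} holds with $\sigma=e^t\,dt/\Phi_\xi(1)$. The argument following \eqref{dominate} would make $\sigma$ a point mass, which is absurd.

By Remark \ref{rmk-point}, therefore, $f=\int e^{-t}u_t\,dt$ for a minimal wave $u$. By Steps 1--5, $u$ is a multiple of a shift of $k^\eta$ for some end $\eta$. Then $K_1(\cdot,\eta)=f$, so $\eta=\xi$. Thus $k^\xi$ exists and is minimal.

If $I_2(\xi,\lambda)<\infty$, then $\xi$ is rigid, and $e^{\lambda t}K_\lambda(\cdot,\xi)$ is a multiple of $\int e^{-\lambda a}k^\xi_{t+a}\,da$. For explosive $\xi$ this is not an exit law. For other $\xi$ it dominates a wave, so it is not minimal.

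If $I_2(\xi,\lambda)=\infty$, then $K_\lambda(\cdot,\xi)$ is conservative by Proposition \ref{pro-expl}. Suppose that $e^{\lambda t}K_\lambda(\cdot,\xi)$ is not minimal. By Remark \ref{rmk-point}, $K_\lambda(\cdot,\xi)$ is a multiple of $\int e^{-\lambda t}k^\eta_t\,dt$ for some wave $k^\eta$. Since $k^\eta_t=P_tk^\eta_0$, the Green function at $\lambda$ is finite. Now \eqref{def-k} gives $\eta=\xi$ and $\Phi_\xi(\lambda)<\infty$, a contradiction.
\end{proof}

\subsection*{C. Strip complexes over trees}

\begin{thm}\label{thm-treeprod}
Let $X$ be an infinite weighted metric tree and let $M$ be arbitrary. The minimal harmonic functions on $X\times M$ are exactly the following, where the integrals are required to converge.
\begin{enumerate}
\item[(a)] $K_\lambda(s,\xi)\,g(x)$, where $\lambda\ge\lambda_*$, $I_2(\xi,\lambda)=\infty$, and $g$ is a minimal conservative $(-\lambda)$-eigenfunction on $M$.
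\item[(b)] $\int_\R k^\xi_t(s)\,v_t(x)\,dt$, where $\xi$ is rigid and not explosive, and $v$ is a minimal eternal exit law of $M$.
\item[(c)] $\int_0^\infty k^\xi_t(s)\,v_t(x)\,dt$, where $\xi$ is explosive and $v$ is a minimal exit law of $M$ on $(0,\infty)$.
\item[(d)] $\int_0^\infty p^X_t(s,s')\,v_t(x)\,dt$, where $s'\in X$ and $v$ is a minimal boundary kernel of $M$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorems \ref{thm-tame} and \ref{thm-tree} give (a) and (b). Theorem \ref{thm-gen}(a) and Lemma \ref{lem-alt} give (c) and (d). Indeed, by \eqref{lower}, a boundary kernel that occurs in a convergent integral has a finite Laplace transform for large $\lambda$, so Proposition \ref{pro-expl} applies to it.
\end{proof}

\begin{exa}
The theorem includes all warped products over an interval, and in particular cones and cylinders with arbitrary cross-section.

Case (b) occurs even when both factors are complete and stochastically complete. On $\R$ with the weight $e^{s^2/2}$, the function $u_t(s)=\exp\bigl(-t-(s-e^{-t})^2/2\bigr)$ is a wave. The product of two such lines carries one of the Ornstein--Uhlenbeck processes studied by {\sc Cranston, Orey and R\"osler}~\cite{COR}.
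\end{exa}

\section{The series test}\label{series}

We now prove Theorem \ref{thm-HT}. Here $M=\R$, and $X$ is $\T$ with the Euclidean edge lengths and the weight $\omega=\beta^{k(e)}s^\alpha$.

\subsection*{A. A recursion}
Let $o^+$ be a successor and $o^-$ a predecessor of $o$. Let $\tau$ be the first time at which the diffusion reaches a neighbour of $o$. For $k\in\Z$, set
$$
F_k^\pm=F_{\qq^{2k}}(o,o^\pm),\qquad A_k^\pm=\Ex_o\bigl[e^{-\qq^{2k}\tau};B_\tau=o^\pm\bigr].
$$
Denote their limits as $k\to-\infty$ by $F^\pm$ and $A^\pm$. Seen from a vertex $s$ of height $k$, the tree is a copy of $(X,o)$ with all lengths multiplied by $\qq^k$ and the weight multiplied by a constant. So for a successor $s^+$ or a predecessor $s^-$,
\begin{equation}\label{scale}
F_{\qq^{2N}}(s,s^\pm)=F^\pm_{k+N},\qquad N\in\Z.
\end{equation}
The conductance of an edge $e$ is proportional to $\gamma^{k(e)}$. Hence $A^+=\gamma/(\pp\gamma+\mm)$ and $A^-=1/(\pp\gamma+\mm)$. Since $\tau$ is positive and integrable, $A^\pm-A_k^\pm\asymp\qq^{2k}$ for $k\le0$. Conditioning on the first step gives
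\begin{equation}\label{first}
\begin{aligned}
1/F^+_k&=(1-\mm A^-_kF^+_{k-1})/A^+_k-(\pp-1)F^-_{k+1},\\
1/F^-_k&=(1-\pp A^+_kF^-_{k+1})/A^-_k-(\mm-1)F^+_{k-1}.
\end{aligned}
\end{equation}

The hitting probabilities $F^\pm$ form the smallest positive solution of these equations without subscripts. By \eqref{def-w}, one solution is $(\sqrt{\gamma\ww},\sqrt{\ww/\gamma})$. So $F^+F^-\le\ww<1$, and the walk on the vertices is transient. Its Green function is constant on the diagonal, so reversibility gives $F^+=\gamma F^-$. Then $F^+F^-$ solves \eqref{def-w}, and therefore
$$F^+=\sqrt{\gamma\ww},\qquad F^-=\sqrt{\ww/\gamma}.$$

Put $\ep_k^\pm=1-F_k^\pm/F^\pm\in(0,1)$. Operations on such pairs of sequences are understood componentwise. Subtracting from \eqref{first} the equations without subscripts, we obtain
\begin{equation}\label{rec}
\frac{\ep}{1-\ep}=\MM\ep+b,\qquad\text{where}\quad
\begin{cases}(\MM y)_k^+=\ww\bigl(\mm\,y^+_{k-1}+(\pp-1)\,y^-_{k+1}\bigr),\\[2pt]
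(\MM y)_k^-=\ww\bigl((\mm-1)\,y^+_{k-1}+\pp\,y^-_{k+1}\bigr).\end{cases}
\end{equation}
Here
$$
b_k^+=F^+\Bigl(\frac{1-\mm A_k^-F^+_{k-1}}{A_k^+}-\frac{1-\mm A^-F^+_{k-1}}{A^+}\Bigr),
$$
and $b_k^-$ is analogous. Both numerators are at least $\pp A^+>0$, and those in $b_k^-$ are at least $\mm A^->0$. So $b^\pm_k\asymp\qq^{2k}$ for $k\le0$.

\begin{pro}\label{pro-eps}
Outside the critical case, $\ep_k^\pm\asymp\Lambda(k)$ for $k\le0$.
\end{pro}

\begin{proof}
For $z\ge1$, put $S=\pp z+\mm/z$ and
$$
r(z)=\tfrac12\ww\bigl(S+\sqrt{S^2-4\dd}\,\bigr),\qquad
E(z)_k=z^k\bigl((\pp-1)z,\ r(z)/\ww-\mm/z\bigr).
$$
Then $S^2>4\dd$, both components of $E(z)$ are positive, and $\MM E(z)=r(z)E(z)$. Since $S$ is convex and $S(1)=\dd+1<1/\ww+\dd\ww$, equation \eqref{def-rho} shows that $r<1$ on $[1,\rho)$, $r(\rho)=1$, $r'(\rho)>0$, and $r>1$ on $(\rho,\infty)$. With $E'=\partial_zE$, we also have $(1-\MM)E'(\rho)=-r'(\rho)E(\rho)$.

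We use the following comparison principle. Let $0\le D\le1$, and let $y$ be bounded on $k\le k_0$. If $y_{k_0}\le0$ and $y\le D\cdot\MM y$ on $k<k_0$, then $y\le0$. Indeed, the least $c\ge0$ with $y\le cE(1)$ satisfies $c\le r(1)\,c$.

\step{Upper bounds}
By \eqref{rec}, $\ep\le\MM\ep+b$. Take
$$
y=CE(\qq^2),\qquad y=C'E(\rho)-CE'(\rho),\qquad\text{or}\qquad y=C'E(\rho)-CE(\qq^2),
$$
according as $\rho>\qq^2$, $\rho=\qq^2$ or $\rho<\qq^2$. For $C$ large and then $C'$ large, we have $(1-\MM)y\ge b$ on $k<0$, and $y_0\ge1$. Hence $\ep_k\le y_k=O(\Lambda(k))$.

\step{Lower bounds}
It suffices to treat $k\le k_0$, for some $k_0\le 0$. If $\rho>\qq^2$, use $\ep/(1-\ep)\ge b$.

If $\rho=\qq^2$, the upper bound gives $\ep_k^2=o(b_k)$. So $\ep\ge\MM\ep+b/2$ on $k<k_0$, for a suitable $k_0$. Compare with $y=-cE'(\rho)$, where $c>0$ is so small that $(1-\MM)y\le b/2$ and $y_{k_0}\le\ep_{k_0}$.

If $\rho<\qq^2$, use $\ep\ge(1-\ep)\MM\ep$, and take $y=c\bigl(E(\rho)+C'E(\rho^2)\bigr)$. By the upper bound, with $C$ independent of $c$ and $C'$,
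$$
\MM y-y=c\,C'\bigl(r(\rho^2)-1\bigr)E(\rho^2),\qquad(\ep\cdot\MM y)_k\le c\,C\rho^{2k}(1+C'\rho^k).
$$
Choose $C'$ large, and then $k_0$ with $C'\rho^{k_0}\le1$. Then $y\le(1-\ep)\MM y$ on $k<k_0$. Finally choose $c>0$ with $y_{k_0}\le\ep_{k_0}$. The comparison principle with $D=1-\ep$ gives $y\le\ep$.
\end{proof}

\subsection*{B. Proof of Theorem \ref{thm-HT}}
The tree has arbitrarily long edges, on each of which $\omega$ varies by a bounded factor. So $\lambda_*=0$. On $\R$, $(-\lambda)$-eigenfunctions exist only for $\lambda\le0$, and for $\lambda=0$ they are constant. By Theorem \ref{thm-UH} and Proposition \ref{pro-expl}, the minimal harmonic functions are therefore the multiples of
\begin{itemize}
\item $K_0(\cdot,\xi)$, where $I_1(\xi,0)=\infty$;
\item $\mathcal P_{\xi,y}$, where $\xi$ is explosive and the integral converges.
\end{itemize}
No two are proportional, by transience and Theorem \ref{thm-gen}(a).

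Put $k_n=\hor(\xi_n)$. In the sums below, $\pm$ is the sign of $k_{n+1}-k_n$. By \eqref{tests} and \eqref{scale},
\begin{equation}\label{zero}
I_1(\xi,0)<\infty\iff\sum_n\ep^\pm_{k_n}<\infty .
\end{equation}
If $\xi$ is explosive, then for each $N\ge1$,
\begin{equation}\label{one}
\sum_n\log\frac{F^\pm_{k_n}}{F^\pm_{k_n+N}}=\int_0^\infty\bigl(e^{-t}-e^{-\qq^{2N}t}\bigr)\pi^\xi(t)\,dt<\infty .
\end{equation}
This forces $k_n\to-\infty$. Indeed, the terms are positive and depend only on the height and the sign, so each height occurs finitely often. If $k_n\to+\infty$, the sum with $N=1$ would contain $\log(F_k^+/F^+_{k+1})$ for all large $k$. It would then diverge, because $F_k^+\to0$ as $k\to+\infty$.

\step{The non-critical case}
By Proposition \ref{pro-eps}, the conditions in \eqref{zero} are equivalent to $\sum_n\Lambda(k_n)<\infty$. When they hold, $\xi$ is explosive and $\int k^\xi_t\,dt<\infty$, so the integral defining $\mathcal P_{\xi,y}$ converges.

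Conversely, let $\xi$ be explosive. By Proposition \ref{pro-eps}, there is $N$ with $\ep_{k+N}\ge2\ep_k$ for all $k\le-2N$. For these $k$ we have $\log(F^\pm_k/F^\pm_{k+N})\ge\ep^\pm_k$. So \eqref{one} implies the conditions in \eqref{zero}. This proves (a) and (b).

\step{The critical case}
Here $\mm=1$, so $\varpi$ is the only end with $k_n\to-\infty$. No other end is explosive, and each of them has $I_1(\xi,0)=\infty$.

Since $\pp\ww=1$, equation \eqref{rec} gives $1/\ep_k^-\le1+1/\ep^-_{k+1}$. Hence $\sum_{k\le0}\ep^-_k=\infty$, and $I_1(\varpi,0)=\infty$ as well. On the other hand, for $N\ge1$,
$$
\exp\int_0^\infty\bigl(e^{-\qq^{-2N}t}-e^{-t}\bigr)\pi^\varpi(t)\,dt
=\prod_{k\le0}\frac{F^-_{k-N}}{F_k^-}=\prod_{k=1-N}^0\frac{F^-}{F^-_k}=e^{o(N)}.
$$
So $\varpi$ is explosive, and $\Phi_\varpi(1/T)=T^{o(1)}$ as $T\to\infty$. It follows that
$$\int_0^Tk_t^\varpi(o)\,dt\le e\,\Phi_\varpi(1/T)=T^{o(1)}.$$
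Thus $\int_0^\infty k^\varpi_t(o)\,t^{-1/2}\,dt<\infty$, and the integral defining $\mathcal P_{\varpi,y}$ converges for every $y$. \qed

\end{document}
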